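\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\height}{ht}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\xx}{\mathfrak{x}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
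\newcommand{\vol}{\mathrm{vol}}

\title[Principal Bernstein--Sato Ideals]{A Note on Principal Bernstein--Sato Ideals and Common Denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bath proved that every factorization $F$ of a strongly Euler-homogeneous, Saito-holonomic, tame germ has principal Bernstein--Sato ideals. We give a short, self-contained proof. A dimension count and the Auslander--Buchsbaum formula show that $\D[S]F^{S}$ is a free $\C[S]$-module. Each Bernstein--Sato ideal is then generated by the least common denominator of finitely many rational functions. The proof needs neither relative holonomic modules nor purity, and it assumes no results on Liouville ideals. The method also recovers Bath's Cohen--Macaulay and diagonal properties.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected complex manifold of dimension $n$, let $\xx \in X$, and let $F = (f_{1}, \dots, f_{r})$ be a factorization $f = f_{1} \cdots f_{r}$ of a nonzero holomorphic function. The factors need not be reduced, irreducible, or coprime. Write $\OO$ and $\D$ for the stalks at $\xx$ of the sheaves of holomorphic functions and of differential operators, and let $S = (s_{1}, \dots, s_{r})$ be central variables. Formal differentiation of the symbol $F^{S} = f_{1}^{s_{1}} \cdots f_{r}^{s_{r}}$ makes $\OO[f^{-1}][S]F^{S}$ a left $\D[S]$-module. For $\ba \in \mathbb{N}^{r}$ put $f^{\ba} = f_{1}^{a_{1}} \cdots f_{r}^{a_{r}}$ and $F^{S + \ba} = f^{\ba}F^{S}$. The associated \emph{Bernstein--Sato ideal} is
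\[
B_{F,\xx}^{\ba} = \{ b \in \C[S] \mid b F^{S} \in \D[S] F^{S + \ba} \},
\]
and $Z(B_{F,\xx}^{\ba}) \subseteq \C^{r}$ denotes its zero locus.

Sabbah \cite{Sabbah} showed that these ideals are nonzero. Their zero loci were studied by Maisonobe \cite{Maisonobe} and by Budur, van der Veer, Wu, and Zhou \cite{ZeroLociI, ZeroLociII} by means of relative holonomic modules. When $r > 1$ the ideals can fail to be principal \cite{BahloulOaku, BrianconMaynadier}. Maisonobe \cite{MaisonobeFree} obtained principality for reduced free arrangements factored into linear forms, with $\ba = (1, \dots, 1)$. Bath then proved the following result, whose hypotheses are recalled in Definition \ref{def-hypotheses}.

\begin{theorem}[Theorem 1.1 of \cite{BathNote}] \label{thm-principal}
If $f$ is strongly Euler-homogeneous, Saito-holonomic, and tame, then $B_{F,\xx}^{\ba}$ is principal for every factorization $F$ of $f$ and every $\ba \in \mathbb{N}^{r}$.
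\end{theorem}

Our objective is a simpler proof of this theorem. The only earlier proof we know is the original one, which is still the source for the recent computations of Guo, Wu, and Xiang \cite{GuoWuXiang}. It has four stages. Walther \cite{Walther} shows, by induction along the logarithmic strata, that the Liouville ideal of $f$ is Cohen--Macaulay and prime. Bath \cite{BathAnn} carries this over to a multivariate Liouville ideal by a Gr\"obner degeneration. Using \cite{BathComb} and a grade computation from \cite{ZeroLociII}, he deduces that $\D[S]F^{S} / \D[S]F^{S + \ba}$ is Cohen--Macaulay, hence pure. Finally, the theories of pure modules over Auslander regular rings and of relative characteristic varieties turn purity into principality.

We deduce Theorem \ref{thm-principal} from a statement about the underlying $\C[S]$-modules.

\begin{theorem} \label{thm-free}
Under the hypotheses of Theorem \ref{thm-principal}, $\D[S]F^{S + \ba}$ is a free $\C[S]$-module.
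\end{theorem}

Given this, one expands $F^{S}$ in a basis of $\D[S]F^{S + \ba}$, allowing rational functions of $S$ as coefficients. Their least common denominator generates $B_{F,\xx}^{\ba}$. For $f = x$ the expansion is $x^{s} = \frac{1}{s+1}\, \partial_{x} x^{s+1}$. This observation replaces the last two stages above.

The first two stages are replaced by a direct argument with the multivariate ideal. It rests on one fact: an ideal of height greater than $m$ kills no nonzero element of a module of projective dimension at most $m$. Tameness bounds the projective dimensions, and the other two hypotheses bound the heights. Apart from K.~Saito's description of the logarithmic strata, the proof of Theorem \ref{thm-principal} uses only textbook commutative algebra and analytic dimension theory.

Several ingredients have precedents. Our ideal $J$ is the generalized Liouville ideal of \cite{BathAnn}, and its Cohen--Macaulayness and its relation to the annihilator of $F^{S}$ are results of that paper, which we reprove. Our comparison of $J$ with the annihilator follows \cite{MaisonobeFree, BathAnn}. Section 3 of \cite{BathAnn} comes close to Theorem \ref{thm-free}, since it shows that $s_{1} - \alpha_{1}, \dots, s_{r} - \alpha_{r}$ acts like a regular sequence on $\D[S]F^{S}$. The complex in Proposition \ref{prop-pd} combines Walther's Liouville complex with the one used for tame arrangements by Cohen, Denham, Falk, and Varchenko \cite{CDFV}; related complexes of $\D$-modules occur in \cite{BathSaito, BathThree}. We treat it with the contraction homotopy familiar from Solomon and Terao \cite{SolomonTerao} and the argument of the acyclicity lemma of Peskine and Szpiro \cite{PeskineSzpiro}. For $r = 1$, height conditions like those of Lemma \ref{lem-heights} are studied by del Valle Rodr\'iguez \cite{delValle}. Our contribution is the reduction of principality to freeness, together with the direct route to freeness.

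The proof of Theorem \ref{thm-principal} ends in subsection 3.2. In subsection 3.3 we show that the same method gives the Cohen--Macaulay property mentioned above, and Bath's diagonal property relating the zero loci of different factorizations.

\section{Preliminaries}

This section contains two standard algebraic lemmas, the filtration we use on $\D[S]F^{S}$, and the hypotheses on $f$.

\begin{convention}
We fix coordinates $x_{1}, \dots, x_{n}$ centered at $\xx$ and set
\[
P = \OO[y_{1}, \dots, y_{n}, s_{1}, \dots, s_{r}], \qquad M = \D[S]F^{S}, \qquad M_{\ba} = \D[S]F^{S + \ba}.
\]
The regular Noetherian ring $P$ is graded by $\deg y_{j} = \deg s_{k} = 1$. Projective dimension and height are written $\pd$ and $\height$. The unit ideal has infinite height.
\end{convention}

\subsection{Lemmas from Commutative Algebra}

\begin{lemma} \label{lem-AB}
Let $Q$ be a finitely generated $P$-module and $I \subseteq P$ an ideal with $\height I > \pd Q$. Then $I$ kills no nonzero element of $Q$.
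\end{lemma}

\begin{proof}
Otherwise $I$ lies in an associated prime $\mathfrak{p}$ of $Q$. As $Q_{\mathfrak{p}}$ has depth zero, the Auslander--Buchsbaum formula \cite[Theorem 1.3.3]{BrunsHerzog} over the regular local ring $P_{\mathfrak{p}}$ gives $\height \mathfrak{p} = \pd Q_{\mathfrak{p}} \leq \pd Q$, a contradiction.
\end{proof}

The next lemma does not require finite generation.

\begin{lemma} \label{lem-graded}
Let $G$ be a nonnegatively graded $\C[S]$-module. If $s_{k}$ acts injectively on $G/(s_{1}, \dots, s_{k-1})G$ for $1 \leq k \leq r$, then $G$ has a homogeneous $\C[S]$-basis.
\end{lemma}

\begin{proof}
Lift a homogeneous $\C$-basis of $G/(s_{1}, \dots, s_{r})G$ to homogeneous elements $e_{\lambda} \in G$. They generate $G$, by induction on degree. By induction on $r$ they give a basis of $G/s_{1}G$ over $\C[s_{2}, \dots, s_{r}]$. So in a relation $\sum c_{\lambda} e_{\lambda} = 0$ every $c_{\lambda}$ is divisible by $s_{1}$. We may cancel $s_{1}$ and repeat indefinitely, so every $c_{\lambda}$ is zero.
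\end{proof}

\subsection{Symbols and the Module $\D[S]F^{S}$}

Filter $\D[S]$ by \emph{total order}, giving each $\partial_{j}$ and each $s_{k}$ order one. The associated graded ring is $P$, with $y_{j}$ the symbol of $\partial_{j}$. Give $M$ the quotient filtration, so that there is a graded surjection $P \to \gr M$.

Let $\varphi \colon P \to \OO[f^{-1}][S]$ be the $\OO[S]$-algebra map with
\[
\varphi(y_{j}) = \sum_{k} s_{k} \frac{\partial_{j} f_{k}}{f_{k}}.
\]
Then $\partial_{j}(hF^{S}) = (\varphi(y_{j})h + \partial_{j}h)F^{S}$ for $h \in \OO[f^{-1}][S]$. Iterating, we see that an operator $T$ of total order $m$ with symbol $t \in P$ satisfies
\begin{equation} \label{eqn-leading}
T F^{S} = \bigl( \varphi(t) + \text{terms of degree less than $m$ in $S$} \bigr) F^{S}.
\end{equation}

We also need the shift
\begin{equation} \label{eqn-shift}
h(S)F^{S} \longmapsto h(S + \ba) F^{S + \ba}.
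\end{equation}
It is a $\D$-linear bijection of $\OO[f^{-1}][S]F^{S}$, it is semilinear for the automorphism $S \mapsto S + \ba$ of $\C[S]$, and it carries $M$ onto $M_{\ba}$.

\subsection{The Logarithmic Data of $f$}

A vector field $\delta$ is \emph{logarithmic} if $\delta(f)/f$ is holomorphic. These fields form a coherent sheaf $\Der_{X}(-\log f)$, which depends only on the reduced divisor of $f$. Their flows partition $X$ into connected immersed submanifolds, the \emph{logarithmic strata}. The tangent space at $p$ to the stratum through $p$ is
\[
\Theta_{p} = \{ \delta(p) \mid \delta \in \Der_{X,p}(-\log f) \} \subseteq T_{p}X;
\]
see Section 3 of \cite{Saito}. The sheaf $\Omega_{X}^{i}(\log f)$ of \emph{logarithmic $i$-forms} consists of the meromorphic $i$-forms $\eta$ such that $f\eta$ and $f\,d\eta$ are holomorphic.

\begin{define} \label{def-hypotheses}
The function $f$ is
\begin{enumerate}[(i)]
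\item \emph{strongly Euler-homogeneous} if at each zero $p$ of $f$ there is a germ of a vector field $E$ that vanishes at $p$ and satisfies $E(f) = f$;
\item \emph{Saito-holonomic} if the family of logarithmic strata is locally finite;
\item \emph{tame} if every stalk of $\Omega_{X}^{i}(\log f)$ has projective dimension at most $i$, for all $i$.
\end{enumerate}
\end{define}

By coherence, $\{p \mid \dim \Theta_{p} = d\}$ is a locally closed analytic set. It is the union of the $d$-dimensional strata. So if $f$ is Saito-holonomic, then
\begin{equation} \label{eqn-holonomic}
\dim \{ p \in X \mid \dim \Theta_{p} = d \} \leq d \quad \text{for all } d.
\end{equation}

It is convenient to clear denominators in the logarithmic forms. Let $\Omega^{i}$ be the module of germs of holomorphic $i$-forms at $\xx$. Since $f\,d(\mu/f) = d\mu - \frac{df}{f} \wedge \mu$, multiplication by $f$ identifies $\Omega_{X,\xx}^{i}(\log f)$ with
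\[
L^{i} = \Bigl\{ \mu \in \Omega^{i} \Bigm| \frac{df}{f} \wedge \mu \in \Omega^{i+1} \Bigr\}.
\]
Write $\iota_{\delta}$ for contraction with $\delta$, and put $\vol = dx_{1} \wedge \dots \wedge dx_{n}$. From $df \wedge \iota_{\delta}\vol = \delta(f)\vol$ we get
\begin{equation} \label{eqn-top}
L^{n} = \OO \cdot \vol, \qquad L^{n-1} = \{ \iota_{\delta}\vol \mid \delta \in \Der_{X,\xx}(-\log f) \}.
\end{equation}

\begin{lemma} \label{lem-forms}
The module $\bigoplus_{i} L^{i}$ is stable under $dx_{j} \wedge$, under $\frac{df_{k}}{f_{k}} \wedge$, and under $\iota_{\delta}$ for logarithmic $\delta$. For such $\delta$, each $\delta(f_{k})/f_{k}$ is holomorphic.
\end{lemma}

\begin{proof}
Let $\mu \in L^{i}$ and put $\nu = \frac{df}{f} \wedge \mu$. Then $\nu \in L^{i+1}$, because $df \wedge \nu = 0$. The claim for $dx_{j}$ is clear, and the claim for $\iota_{\delta}$ follows from $\frac{df}{f} \wedge \iota_{\delta}\mu = \frac{\delta(f)}{f}\mu - \iota_{\delta}\nu$.

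Let $g_{1}, g_{2}, \dots$ be the distinct irreducible factors of $f$ in $\OO$. Up to a holomorphic form, $\frac{df}{f}$ equals $\sum_{t} m_{t} \frac{dg_{t}}{g_{t}}$ with all $m_{t} > 0$. Poles along different $g_{t}$ cannot cancel, so each $\frac{dg_{t}}{g_{t}} \wedge \mu$ is holomorphic. Hence so is $\frac{df_{k}}{f_{k}} \wedge \mu$. The same reasoning applied to $\nu$ shows that $\frac{df}{f} \wedge \frac{df_{k}}{f_{k}} \wedge \mu = -\frac{df_{k}}{f_{k}} \wedge \nu$ is holomorphic. Thus $\frac{df_{k}}{f_{k}} \wedge \mu \in L^{i+1}$. For the last claim take $\mu = \iota_{\delta}\vol$.
\end{proof}

\section{Results on $\D[S]F^{S}$ and its Bernstein--Sato Ideals}

From now on $f$ satisfies the three conditions of Definition \ref{def-hypotheses}. We first compute $\gr M$ and show that it is free over $\C[S]$. We then lift a basis to $M$ and read off the Bernstein--Sato ideal.

\subsection{Freeness over $\C[S]$}

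\begin{define}
For a logarithmic vector field $\delta$, the operator
\[
\psi(\delta) = \delta - \sum_{k} s_{k} \frac{\delta(f_{k})}{f_{k}}
\]
kills $F^{S}$. Its symbol is the linear form
\[
\ell_{\delta} = \sum_{j} \delta(x_{j})\, y_{j} - \sum_{k} \frac{\delta(f_{k})}{f_{k}}\, s_{k}.
\]
Let $J \subseteq P$ be the ideal generated by the $\ell_{\delta}$ with $\delta \in \Der_{X,\xx}(-\log f)$. For $0 \leq k \leq r$ put $J_{k} = J + (s_{1}, \dots, s_{k})$, so that $J_{0} = J$.
\end{define}

Saito-holonomicity and strong Euler-homogeneity enter only through the following count.

\begin{lemma} \label{lem-heights}
We have $\height J_{k} \geq n + k$ for $0 \leq k \leq r$, and $\height (J + (f)) \geq n + 1$.
\end{lemma}

\begin{proof}
Choose finitely many vector fields that generate $\Der_{X}(-\log f)$ at every point of a coordinate neighborhood $U$ of $\xx$. Their forms $\ell_{\delta}$ generate $J$ and cut out an analytic set $W \subseteq U \times \C^{n+r}$. The fiber $W_{p}$ over $p \in U$ is the linear subspace defined by the forms $\ell_{\delta}(p)$, for all $\delta \in \Der_{X,p}(-\log f)$.

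Let $d = \dim \Theta_{p}$. Then $d$ of these forms have linearly independent $y$-parts, so
\[
\dim \bigl( W_{p} \cap \{ s_{1} = \dots = s_{k} = 0 \} \bigr) \leq n + r - d - k.
\]
If $f(p) = 0$, take $E$ as in Definition \ref{def-hypotheses}(i). The form $\ell_{E}(p)$ has no $y$-part, and it is nonzero because its coefficients sum to $-E(f)/f = -1$. In this case, therefore,
\[
\dim W_{p} \leq n + r - d - 1.
\]
Adding the dimension of the base, which is bounded by \eqref{eqn-holonomic}, we find that the zero sets of $J_{k}$ and of $J + (f)$ have dimensions at most $n + r - k$ and $n + r - 1$. Their codimensions in $U \times \C^{n+r}$ are thus at least $n + k$ and $n + 1$.

Finally, the height of a proper homogeneous ideal of $P$ is the codimension of its zero set at $(\xx, 0)$. Indeed, its minimal primes are homogeneous, so they lie in the maximal ideal $(x, y, S)$, and $P_{(x,y,S)}$ has the same completion as $\C\{x, y, S\}$.
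\end{proof}

Tameness enters only through the next statement.

\begin{proposition} \label{prop-pd}
We have $\pd P/J \leq n$.
\end{proposition}

\begin{proof}
Put $C^{i} = L^{i} \otimes_{\OO} P$. Tameness and the flatness of $P$ over $\OO$ give $\pd C^{i} \leq i$. By Lemma \ref{lem-forms}, exterior multiplication by
\[
\omega = \sum_{j} y_{j}\, dx_{j} - \sum_{k} s_{k} \frac{df_{k}}{f_{k}}
\]
defines a complex $0 \to C^{0} \to \dots \to C^{n} \to 0$, and contraction with a logarithmic $\delta$ maps $C^{i}$ to $C^{i-1}$. As $\iota_{\delta}\omega = \ell_{\delta}$, we have
\begin{equation} \label{eqn-homotopy}
\iota_{\delta}(\omega \wedge \mu) + \omega \wedge \iota_{\delta}\mu = \ell_{\delta}\, \mu.
\end{equation}
So $J$ kills the cohomology of the complex.

Let $Q^{i} = C^{i}/(\omega \wedge C^{i-1})$. We show by induction that $\pd Q^{i} \leq i$ for $0 \leq i \leq n$, starting from $Q^{0} = C^{0}$. Suppose this holds for some $i < n$. The kernel of $Q^{i} \to C^{i+1}$ is the $i$th cohomology module, so it is killed by $J$. Since $\height J \geq n > i$, it vanishes by Lemma \ref{lem-AB}. The exact sequence
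\[
0 \to Q^{i} \to C^{i+1} \to Q^{i+1} \to 0
\]
now gives $\pd Q^{i+1} \leq i + 1$. To finish, note that $\omega \wedge \iota_{\delta}\vol = \ell_{\delta}\vol$ by \eqref{eqn-homotopy}, so $Q^{n} \simeq P/J$ by \eqref{eqn-top}.
\end{proof}

\begin{corollary} \label{cor-regular}
Multiplication by $f$ is injective on $P/J$, and multiplication by $s_{k}$ is injective on $P/J_{k-1}$ for $1 \leq k \leq r$.
\end{corollary}

\begin{proof}
The kernel of $f$ on $P/J$ is killed by $J + (f)$, whose height exceeds $n$. It vanishes by Proposition \ref{prop-pd} and Lemma \ref{lem-AB}. Next suppose $\pd P/J_{k-1} \leq n + k - 1$, as holds for $k = 1$. The kernel of $s_{k}$ on $P/J_{k-1}$ is killed by $J_{k}$, of height at least $n + k$, so it vanishes too. The cokernel $P/J_{k}$ then has projective dimension at most $n + k$, and the induction continues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-free}]
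The kernel $K$ of $P \to \gr M$ is generated by the symbols of the operators that kill $F^{S}$. It contains $J$, and it lies in $\ker \varphi$ by \eqref{eqn-leading}. After inverting $f$, the ideal $\ker \varphi$ is generated by the elements
\[
y_{j} - \varphi(y_{j}) = f^{-1} \ell_{f \partial_{j}},
\]
and each $f\partial_{j}$ is logarithmic. So every element of $(\ker \varphi)/J$ is killed by a power of $f$. Corollary \ref{cor-regular} gives $J = K = \ker \varphi$, that is,
\begin{equation} \label{eqn-gr}
\gr M = P/J.
\end{equation}

By Corollary \ref{cor-regular} and Lemma \ref{lem-graded}, $\gr M$ has a homogeneous $\C[S]$-basis. Lift it to $M$. The lifts generate $M$ over $\C[S]$, by induction on total order. They are independent, because the top order part of a nontrivial relation would be a nontrivial relation in $\gr M$. So $M$ is free, and the shift \eqref{eqn-shift} carries a basis of $M$ to a basis of $M_{\ba}$.
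\end{proof}

\subsection{Principality of the Bernstein--Sato Ideal}

It remains to take a common denominator.

\begin{proof}[Proof of Theorem \ref{thm-principal}]
The zero ideal is principal, so assume $B_{F,\xx}^{\ba} \neq 0$. Let $(v_{\lambda})$ be a $\C[S]$-basis of $M_{\ba}$. The module $M \subseteq \OO[f^{-1}][S]F^{S}$ is torsion-free over $\C[S]$, so it embeds in the vector space $M \otimes_{\C[S]} \C(S)$, where the $v_{\lambda}$ remain independent. Some nonzero polynomial multiple of $F^{S}$ lies in $M_{\ba}$, so there is a finite expansion
\begin{equation} \label{eqn-expansion}
F^{S} = \sum_{\lambda} c_{\lambda} v_{\lambda}, \qquad c_{\lambda} \in \C(S).
\end{equation}
A polynomial $b$ satisfies $bF^{S} \in M_{\ba}$ exactly when every $bc_{\lambda}$ is a polynomial. As $\C[S]$ is a unique factorization domain, this holds exactly when $b$ is a multiple of the least common denominator of the $c_{\lambda}$.
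\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item The same proof shows that $\{ b \in \C[S] \mid bu \in \D[S]F^{S + \ba} \}$ is principal for every $u \in \OO[f^{-1}][S]F^{S}$ and every $\ba \in \mathbb{Z}^{r}$.
\item The theorem also covers regular functions on a smooth algebraic variety. The analytic local ring is faithfully flat over the algebraic one, so the two stalks of differential operators define the same ideal $B_{F,\xx}^{\ba}$.
\item The argument above takes the place of Theorem 1.2 of \cite{BathNote}, a principality criterion for $(n+1)$-pure relative holonomic modules, which we neither use nor reprove. Bath's proof of that criterion, building on \cite{MaisonobeFree}, also exploits unique factorization: it uses purity to show that the ideal contains the greatest common divisor of its generators.
\end{enumerate}
\end{remark}

\subsection{The Cohen--Macaulay and Diagonal Properties}

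We close by recovering two further results of \cite{BathNote}. Neither was needed above, and here we allow ourselves some standard facts about $\D$-modules.

\begin{corollary}[Bath] \label{cor-CM}
We have $\Ext_{\D[S]}^{i}(M/M_{\ba}, \D[S]) = 0$ for all $i \neq n + 1$.
\end{corollary}

\begin{proof}
If $N$ is a $\D[S]$-module with a good filtration and $\Ext_{P}^{i}(\gr N, P) = 0$, then $\Ext_{\D[S]}^{i}(N, \D[S]) = 0$; see \cite[A.IV.4.5]{Bjork}. By \eqref{eqn-gr} and Proposition \ref{prop-pd}, the modules $\Ext^{i}_{\D[S]}(M, \D[S])$ vanish for $i > n$. The shift gives the same for $M_{\ba}$, and the long exact sequence settles the case $i > n + 1$. On the other hand, $\gr (M/M_{\ba})$ is killed by $J + (f^{\ba})$. A prime containing $f^{\ba}$ contains $f$, so this ideal has height at least $n + 1$. Hence $\Ext_{P}^{i}(\gr (M/M_{\ba}), P) = 0$ for $i \leq n$.
\end{proof}

For $\alpha \in \C^{r}$ let $\mm_{\alpha} \subseteq \C[S]$ be the corresponding maximal ideal. In \cite{BathNote} the next criterion comes from Proposition 3.4.3 of \cite{ZeroLociI}, and van der Veer \cite{vanderVeer} has since proved a version for all relative holonomic modules. In our setting it follows from freeness.

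\begin{proposition} \label{prop-fibers}
A point $\alpha$ lies outside $Z(B_{F,\xx}^{\ba})$ if and only if $M = M_{\ba} + \mm_{\alpha}M$.
\end{proposition}

\begin{proof}
Sabbah's theorem \cite{Sabbah} says that $B_{F,\xx}^{\ba} \neq 0$ for $\ba = (1, \dots, 1)$, and products of shifts give the same for every $\ba$. So \eqref{eqn-expansion} is available. Let $b$ be the least common denominator of the $c_{\lambda}$, and write $\mm = \mm_{\alpha}$. If $b(\alpha) \neq 0$, then $M = bM + \mm M \subseteq M_{\ba} + \mm M$.

Conversely, suppose that $M_{\ba}/\mm M_{\ba} \to M/\mm M$ is surjective. For any $\beta \in \C^{r}$, the symbols of $s_{1} - \beta_{1}, \dots, s_{r} - \beta_{r}$ form a regular sequence on $\gr M$ by Corollary \ref{cor-regular}. Hence $\gr (M/\mm_{\beta}M) = P/J_{r}$. By Lemma \ref{lem-heights}, the $\D$-modules $M/\mm_{\beta}M$ are therefore holonomic, and they all have the same characteristic cycle. The shift identifies $M_{\ba}/\mm M_{\ba}$ with $M/\mm_{\alpha + \ba}M$. Since characteristic cycles of holonomic modules are additive, our surjection is bijective.

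Both $M_{\ba}$ and $M$ are flat over $\C[S]$. By induction on length, $M_{\ba} \otimes V \to M \otimes V$ is then bijective for every $\C[S]$-module $V$ of finite length supported at $\alpha$. Take $V = \C[S]/I$ with $I = (b) + \mm^{q}$. We get $bF^{S} \in M_{\ba} \cap IM = IM_{\ba}$, so $bc_{\lambda} \in (b) + \mm^{q}$ for all $\lambda$ and $q$. Krull's intersection theorem gives $bc_{\lambda} \in b\,\C[S]_{\mm}$. Thus every $c_{\lambda}$ is regular at $\alpha$, and $b(\alpha) \neq 0$.
\end{proof}

Now partition $\{1, \dots, r\}$ into nonempty blocks $I_{1}, \dots, I_{m}$, put $h_{t} = \prod_{k \in I_{t}} f_{k}$, and let $H = (h_{1}, \dots, h_{m})$ be the resulting coarser factorization of $f$. Define $\Delta \colon \C^{m} \to \C^{r}$ by $\Delta(\alpha)_{k} = \alpha_{t}$ for $k \in I_{t}$. Wu \cite{Wu} independently proved a diagonal property of the following kind, under more general hypotheses.

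\begin{theorem}[Bath] \label{thm-diagonal}
For every $\ba \in \mathbb{N}^{m}$,
\[
Z(B_{H,\xx}^{\ba}) = \Delta^{-1} \bigl( Z(B_{F,\xx}^{\Delta(\ba)}) \bigr).
\]
In particular, $\alpha \in \C$ is a root of the Bernstein--Sato polynomial of $f$ at $\xx$ if and only if $(\alpha, \dots, \alpha) \in Z(B_{F,\xx}^{(1, \dots, 1)})$.
\end{theorem}

\begin{proof}
By \eqref{eqn-gr} and induction on total order, the operators $\psi(\delta)$ generate $\ann_{\D[S]} F^{S}$, and likewise for $H$. Proposition \ref{prop-fibers}, applied to $H$, therefore says that $\alpha \in Z(B_{H,\xx}^{\ba})$ exactly when
\[
h_{1}^{a_{1}} \cdots h_{m}^{a_{m}} \quad \text{and} \quad \delta - \sum_{t} \alpha_{t} \frac{\delta(h_{t})}{h_{t}}, \qquad \delta \in \Der_{X,\xx}(-\log f),
\]
generate a proper left ideal of $\D$. By the product rule, these elements do not change when $(H, \ba, \alpha)$ is replaced by $(F, \Delta(\ba), \Delta(\alpha))$.
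\end{proof}

\end{document}
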